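# Any three labels suffice: a universal 1-2-3 theorem for products and sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for any three distinct nonzero real numbers, the edges of every graph without a $K_2$ component can be labelled with these numbers so that adjacent vertices receive different products. The same holds for sums with any three distinct reals, even when arbitrary vertex weights are prescribed. This proves a conjecture of Deng and Qiu and contains the multiplicative and additive 1-2-3 theorems as special cases. The proof is self-contained.

## 1. Introduction

Graphs are finite and simple. A graph is *nice* if no component is $K_2$. An edge labelling is *product-proper* (*sum-proper*) if adjacent vertices have different products (sums) of incident labels.

### Previous results

Skowronek-Kaziów [15] conjectured that every nice graph has a product-proper labelling with labels $1,2,3$. Bensmail, Hocquard, Lajou and Sopena proved this for 4-chromatic graphs [4], and later for all nice graphs [5]. Keusch [11] proved the corresponding statement for sums, the 1-2-3 Conjecture of Karoński, Łuczak and Thomason [9]. Vučković [17] had earlier proved the weaker version for multisets.

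The results of [5] and [11] depend on the arithmetic of the labels. For example, they do not cover products with labels $\{1,2,4\}$, or sums with labels $\{-1,0,1\}$ or $\{1,2,4\}$.

Deng and Qiu [8] conjectured that every nice graph has a sum-proper labelling from *any* set of three distinct reals. This was proved for regular graphs by Deng [7] and for bipartite graphs by Madarasi and Szeidemann [14]. It also holds for the special classes in which the list version of the 1-2-3 Conjecture [3] is known; see [7]. For arbitrary nice graphs and arbitrary real labels, the best known result was that five labels suffice, by Zhu's theorem that nice graphs are $(1,5)$-choosable [18].

### New results

We determine exactly which sets of real labels can replace $\{1,2,3\}$ in the multiplicative theorem.

**Theorem 1.** *Let $W\subseteq\mathbb R$. Every nice graph has a product-proper labelling with labels in $W$ if and only if $W$ contains at least three nonzero numbers.*

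We also prove the Deng–Qiu conjecture, in a stronger form that allows prescribed vertex weights.

**Theorem 2.** *Let $G=(V,E)$ be nice, let $W$ be any set of three real numbers, and let $p:V\to\mathbb R$. There is $w:E\to W$ such that the numbers $p(v)+\sum_{e\ni v}w(e)$ are different at adjacent vertices.*

The triangle shows that two labels never suffice.

Both theorems follow from a result about lists. Fix an abelian group $\Gamma$ and two homomorphisms,
$$\chi:\Gamma\to\mathbb Z_2\quad(\text{parity}),\qquad h:\Gamma\to\mathbb R\quad(\text{height}).$$
A three-element subset of $\Gamma$ is *admissible* if it has a unique element of greatest height and its other two elements have different parities.

An *instance* consists of a graph $G=(V,E)$, a function $p:V\to\Gamma$, and an admissible list $L(e)$ for each edge $e$. A *weighting* is a choice of $w(e)\in L(e)$ for each $e$. It is *proper* if
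$$\sigma(v)=p(v)+\sum_{e\ni v}w(e)$$
takes different values at adjacent vertices.

**Theorem 3.** *Every instance on a nice graph has a proper weighting.*

In particular, the list version of the 1-2-3 Conjecture holds for integer lists in which the two smallest entries of each list have different parities. We do not settle it for arbitrary lists.

### Method and credit

We separate the two sides of a maximum cut by parity, and use the cut edges to resolve conflicts within the sides. This plan comes from Keusch's proof for four weights [10]. We carry it out with the polynomial method [1], using an inner product on polynomials as Cao [6] and Zhu [18] did.

The main new step is Lemma 5. It shows that the edges needed by the polynomial method can be deleted without disconnecting the graph, so the remaining edges can set the parities. It rests on a theorem of Lenz [13] on zonotopal spaces, which extends work in [2, 12] and which we reprove in the form needed.

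This settles connected graphs of odd order. For even order we add an extremal argument. Parity and local extrema were combined for bipartite graphs in [14, 16].

## 2. Theorem 3 implies Theorems 1 and 2

**Proof of Theorem 2.** Subtracting a constant $\alpha$ from all labels and adding $\alpha\deg(v)$ to each $p(v)$ changes no vertex sum. So assume $0\in W$.

Choose a $\mathbb Q$-linear map $\varphi$ from the rational span of $W\cup p(V)$ to $\mathbb Q$ that is injective on $W$. This only requires avoiding three proper subspaces of the dual space. Scale $\varphi$ so that $\varphi(W)=\{r<s<t\}$ consists of integers with greatest common divisor $1$. Since $0\in\varphi(W)$, at least one of $s-r$ and $t-s$ is odd. Replacing $\varphi$ by $-\varphi$ if necessary, assume that $s-r$ is odd.

Then $\varphi(W)$ is admissible in $\mathbb Z$, with the usual parity and $h(n)=n$. Apply Theorem 3 with all lists equal to $\varphi(W)$ and vertex weights $\lfloor\varphi(p(v))\rfloor$, and pull the edge weights back to $W$. If $\sigma(v)$ is the resulting real sum at $v$, then $\lfloor\varphi(\sigma(v))\rfloor$ is the sum at $v$ in the integer instance. Hence $\sigma$ differs at adjacent vertices. ∎

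**Proof of Theorem 1.** A product-proper labelling cannot use $0$, and on a triangle it must use three distinct labels. This proves necessity.

For sufficiency, we may assume that $W$ consists of three nonzero reals. If their absolute values are distinct, apply Theorem 2 to $\{\log|x|:x\in W\}$ with $p=0$.

Otherwise $W=\{x,-x,y\}$ with $|y|\ne|x|$. Let $\Gamma$ be the multiplicative group of nonzero reals and let $\chi$ record the sign. Let $h=\pm\log|\cdot|$, with the sign chosen so that $h(y)>h(x)$. Then $W$ is admissible, and Theorem 3 applies with $p\equiv1$. ∎

## 3. A polynomial identity for maximum cuts

Let $P$ be a polynomial on a finite-dimensional real vector space $U$, and let $\eta\in U$. Write $\deg_\eta P$ for the degree in $t$ of $P(x+t\eta)$, with $x$ indeterminate, and put $\deg_\eta0=-\infty$. We use the following elementary facts.

- $\deg_\eta$ is additive on products. For a nonzero linear form $\ell$, it equals $1$ if $\ell(\eta)\ne0$ and $0$ otherwise.
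- Restricting $P$ to a subspace containing $\eta$ does not increase $\deg_\eta P$.
- For each integer $k$, the set $\{\eta:\deg_\eta P\le k\}$ is closed, since it is defined by polynomial equations in $\eta$.

Let $(\ell_e)_{e\in K}$ be a finite family of linear forms on $U$. For $S\subseteq K$, put $\ell_S=\prod_{e\in S}\ell_e$ and $\operatorname{sp}S=\operatorname{span}\{\ell_e:e\in S\}$. Let $\mathcal F$ be a possibly empty family of subsets of $K$ such that, for all $S,S'\subseteq K$,
$$S\in\mathcal F\ \text{ and }\ \operatorname{sp}S\subseteq\operatorname{sp}S'\quad\Longrightarrow\quad S'\in\mathcal F.\tag{1}$$
For $\eta\in U$ define $Z(\eta)=\{e\in K:\ell_e(\eta)=0\}$ and
$$m(\eta)=\begin{cases}|K\setminus Z(\eta)|&\text{if }Z(\eta)\in\mathcal F,\\ |K\setminus Z(\eta)|-1&\text{otherwise.}\end{cases}$$

The next lemma is a form of the case $k=0$ of the main theorem of [13].

**Lemma 4 (Lenz).** *If $\deg_\eta P\le m(\eta)$ for every $\eta\in U$, then $P$ is a linear combination of the products $\ell_J$ with $J\subseteq K$ and $K\setminus J\in\mathcal F$.*

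**Proof.** Each such product itself satisfies the degree bounds. Indeed, $\deg_\eta\ell_J\le|J\setminus Z(\eta)|$. If this number equals $|K\setminus Z(\eta)|$, then $K\setminus J\subseteq Z(\eta)$, so $Z(\eta)\in\mathcal F$.

We use induction on $|K|$. Suppose first that all the forms are zero, which includes the case $K=\emptyset$. The bounds then force $P$ to be constant, and to be zero unless $K\in\mathcal F$. The conclusion holds with $J=\emptyset$.

Otherwise fix $e$ with $\ell_e\ne0$. Put $K'=K\setminus\{e\}$ and $U_0=\ker\ell_e$. The restricted forms $(\ell_f|_{U_0})_{f\in K'}$ and the family $\{S\subseteq K':S\cup\{e\}\in\mathcal F\}$ satisfy (1), and their bounding function is $m|_{U_0}$. By induction, $P$ agrees on $U_0$ with a linear combination $P_0$ of products $\ell_J$ with $J\subseteq K'$ and $K\setminus J\in\mathcal F$. Thus, for some polynomial $P_1$,
$$P-P_0=\ell_eP_1,\qquad \deg_\eta(\ell_eP_1)\le m(\eta)\quad\text{for all }\eta\in U.$$

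The forms $(\ell_f)_{f\in K'}$ on $U$ and the family $\{S\subseteq K':S\in\mathcal F\}$ also satisfy (1). Let $m'$ be their bounding function. We check that $\deg_\eta P_1\le m'(\eta)$ for every $\eta$. Put $S=Z(\eta)\setminus\{e\}$.

- If $\ell_e(\eta)\ne0$, then $\deg_\eta P_1\le m(\eta)-1=m'(\eta)$.
- If $\ell_e(\eta)=0$ and $\ell_e\in\operatorname{sp}S$, then $\deg_\eta P_1\le m(\eta)=m'(\eta)$, by (1).
- If $\ell_e(\eta)=0$ and $\ell_e\notin\operatorname{sp}S$, choose $\xi$ with $\ell_e(\xi)\ne0$ and $\ell_f(\xi)=0$ for all $f\in S$. For all small $\varepsilon\ne0$ we have $Z(\eta+\varepsilon\xi)=S$. The first case gives $\deg_{\eta+\varepsilon\xi}P_1\le m'(\eta+\varepsilon\xi)=m'(\eta)$. Now let $\varepsilon\to0$.

By induction, $P_1$ is a linear combination of products $\ell_J$ with $J\subseteq K'$ and $K'\setminus J\in\mathcal F$. Since $\ell_e\ell_J=\ell_{J\cup\{e\}}$ and $K\setminus(J\cup\{e\})=K'\setminus J$, the lemma follows. ∎

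Let $H$ be a graph with vertex set $V$. A map $\pi:V\to\mathbb Z_2$ *cuts* an edge $uv$ if $\pi(u)\ne\pi(v)$. It is a *maximum cut* if it cuts as many edges as possible; then so is $1+\pi$. For a set $J$ of edges write
$$s_J=\prod_{uv\in J}(x_u+x_v).$$

**Lemma 5.** *Let $\pi$ be a maximum cut of $H$. Let $K$ be the set of cut edges and $N$ the set of uncut edges. Orient $N$ arbitrarily and put*
$$Q=\prod_{uv\in N}(x_u-x_v).$$
*Then $Q$ is a linear combination of products $s_J$ such that $J\subseteq K$, $|J|=|N|$, and the components of $H-J$ have the same vertex sets as those of $H$.*

**Proof.** For $Y\subseteq V$, let $g(Y)$ be the number of edges of $K$ leaving $Y$ minus the number of edges of $N$ leaving $Y$. Changing $\pi$ on $Y$ decreases the size of the cut by $g(Y)$. Hence $g(Y)\ge0$.

Orient $K$ arbitrarily and put $\ell_{uv}=x_u-x_v$ for $uv\in K$. Let $\mathcal F$ consist of the sets $S\subseteq K$ for which the components of $(V,S\cup N)$ have the same vertex sets as those of $H$. If $\operatorname{sp}S\subseteq\operatorname{sp}S'$, then the ends of each edge of $S$ are joined by a path in $S'$. So (1) holds.

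We verify the hypothesis of Lemma 4 for $Q$. Fix $\eta\in\mathbb R^V$, and let $Y_1,\dots,Y_r$ be the vertex sets of the components of $(V,Z(\eta))$. For $i<j$, let $k_{ij}$ and $n_{ij}$ count the edges of $K$ and of $N$, respectively, between $Y_i$ and $Y_j$. Since $\eta$ is constant on each $Y_i$,
$$|K\setminus Z(\eta)|=\sum_{i<j}k_{ij},\qquad \deg_\eta Q\le\sum_{i<j}n_{ij}.$$
Moreover,
$$\sum_{i<j}(k_{ij}-n_{ij})=\frac12\sum_i g(Y_i)\ge0.\tag{2}$$
Thus $\deg_\eta Q\le|K\setminus Z(\eta)|$.

Suppose that equality holds. Then the sum (2) is zero, so every $g(Y_i)$ is zero. For $i<j$ we get
$$0\le g(Y_i\cup Y_j)=g(Y_i)+g(Y_j)-2(k_{ij}-n_{ij})=-2(k_{ij}-n_{ij}).$$
The terms on the left of (2) are therefore nonpositive and sum to zero, so $k_{ij}=n_{ij}$ for all $i<j$. In particular, any two parts joined by an edge of $H$ are joined by an edge of $N$. Hence $Z(\eta)\in\mathcal F$. This proves $\deg_\eta Q\le m(\eta)$ in all cases.

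By Lemma 4, $Q$ is a linear combination of the $\ell_J$ with $K\setminus J\in\mathcal F$. By homogeneity we may keep only the terms with $|J|=|N|$. Finally, substitute $x_v\mapsto(-1)^{\pi(v)}x_v$. This sends $Q$ to $\pm Q$ and each $\ell_J$ to $\pm s_J$. ∎

## 4. From the identity to weightings

Give $\mathbb R[x_v:v\in V]$ the inner product in which distinct monomials are orthogonal and $\|\prod_v x_v^{\alpha_v}\|^2=\prod_v\alpha_v!$. Write $\partial_v=\partial/\partial x_v$. Expanding in monomials shows that $\langle F,P\rangle=F(\partial)P$ when $F$ and $P$ are homogeneous of the same degree. It also shows that
$$\|x_vP\|^2=\|P\|^2+\|\partial_vP\|^2.\tag{3}$$

In an instance, we name the elements of each list $L(e)=\{a_e,b_e,c_e\}$ so that
$$\chi(a_e)\ne\chi(b_e)=\chi(c_e),\qquad h(c_e)>\max\{h(a_e),h(b_e)\}.$$
Exchanging $a_e$ and $b_e$ changes parity. Replacing $b_e$ by $c_e$ preserves parity and increases height.

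Let $H$ be a spanning subgraph of $G$ with a maximum cut $\pi$. Suppose that each edge $e\notin E(H)$ has an initial weight $w_0(e)\in L(e)$, and put
$$q(v)=p(v)+\sum_{e\ni v,\ e\notin E(H)}w_0(e).$$
Call a component $C$ of $H$ *balanced* if $\sum_{v\in C}\pi(v)=\sum_{v\in C}\chi(q(v))$ in $\mathbb Z_2$.

**Lemma 6.** *In this setting, suppose that every component of $H$ is balanced, and let $Q$ be as in Lemma 5. Let $R\subseteq E(G)\setminus E(H)$ satisfy $w_0(e)=b_e$ for all $e\in R$. Let $P$ be a homogeneous polynomial of degree $|R|$ with*
$$\langle Qs_R,\,QP\rangle\ne0.$$
*Then $G$ has a weighting $w$ such that:*

1. *$\chi(\sigma(v))=\pi(v)$ for all $v$;*
2. *$QP$ is nonzero at the point $(h(\sigma(v)))_{v\in V}$;*
3. *every non-isolated vertex of $H$ is incident with an edge $e$ for which $w(e)\ne c_e$.*

*In particular, the ends of every edge of $H$ have different sums.*

**Proof.** Expand the first occurrence of $Q$ in the inner product by Lemma 5. This gives a set $J$ as in that lemma such that $T=J\cup R$ satisfies $\langle s_T,QP\rangle\ne0$. Note that $|T|=\deg(QP)$.

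Extend $w_0$ by giving each edge $e$ of $H$ the weight $b_e$. Each edge of a component $C$ of $H$ contributes twice to $\sum_{v\in C}\chi(\sigma(v))$. Since $C$ is balanced, an even number of its vertices violate (1) in the statement. Pair these vertices, and join each pair by a path in $H-J$. For each path in turn, exchange $a_e$ and $b_e$ on its edges.

Now every vertex $v$ has parity $\pi(v)$, and each $e\in T$ still has weight $b_e$. Let $y=(h(\sigma(v)))_{v\in V}$ be the current vector of heights.

For $e=uv\in T$, put $t_e=h(c_e)-h(b_e)>0$ and $\xi_e=t_e(\mathbf 1_u+\mathbf 1_v)\in\mathbb R^V$. Replacing $b_e$ by $c_e$ on a set $S\subseteq T$ preserves all parities and changes the height vector to $y+\sum_{e\in S}\xi_e$.

On a polynomial of degree $|T|$, a product of $|T|$ difference operators agrees with the product of the corresponding directional derivatives. Hence
$$\sum_{S\subseteq T}(-1)^{|T\setminus S|}\,(QP)\Big(y+\sum_{e\in S}\xi_e\Big)=\Big(\prod_{e\in T}t_e\Big)\langle s_T,QP\rangle\ne0.$$
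So some $S$ gives property 2. Every non-isolated vertex of $H$ is incident with an edge of $H-J$, and such an edge $e$ has weight $a_e$ or $b_e$. This gives property 3.

Finally, the ends of a cut edge of $H$ have sums of different parities. The ends of an uncut edge have sums of different heights, because $Q$ does not vanish at the height vector. ∎

For a vertex $v$ of an instance, let
$$M(v)=h(p(v))+\sum_{e\ni v}h(c_e).$$
Every weighting satisfies $h(\sigma(v))\le M(v)$, with equality exactly when $w(e)=c_e$ for all edges $e$ at $v$.

**Proposition 7.** *Consider an instance on a connected graph $G$ with at least two vertices.*

*(a) If $\pi$ is a maximum cut with $\sum_v\pi(v)=\sum_v\chi(p(v))$, then there is a proper weighting with $\chi(\sigma(v))=\pi(v)$ and $h(\sigma(v))<M(v)$ for all $v$.*

*(b) If $G$ has odd order, then there is a proper weighting with $h(\sigma(v))<M(v)$ for all $v$.*

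**Proof.** For (a), apply Lemma 6 with $H=G$, $R=\emptyset$ and $P=1$. The inner product is $\|Q\|^2>0$.

For (b), take any maximum cut $\pi$. Since the order is odd, one of $\pi$ and $1+\pi$ satisfies the hypothesis of (a). ∎

## 5. Proof of Theorem 3

Whenever the weights of all edges leaving a vertex set $X$ have been fixed, we regard $G[X]$ as an instance by adding those weights to $p$. The function $M$ of this smaller instance is at most the original $M$ at every vertex of $X$.

Suppose that Theorem 3 fails, and take a counterexample $G=(V,E)$ with as few vertices as possible. Then $G$ is connected. By Proposition 7(b), $|V|$ is even, and $|V|\ge4$ because $G$ is nice.

### Step 1. Both sides of every bridge have odd order.

Otherwise there is a bridge $e=uu'$ whose sides $X\ni u$ and $X'\ni u'$ both have even order. Assume $|X|\le|X'|$.

If $|X'|=2$, then $G$ is a path with three edges. Each end edge forbids one weight on the middle edge, so we can choose a weight that neither forbids. We then choose the weights of the end edges so that the two middle vertices have different sums. This weighting is proper, a contradiction.

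So $|X'|\ge4$. Fix a maximum cut $\pi$ of $G[X]$. Choose $w(e)\in\{a_e,b_e\}$ so that $\pi$ satisfies the hypothesis of Proposition 7(a) for $G[X]$. Since $|X|$ is even, $1+\pi$ satisfies it too.

By minimality, $G[X']$ has a proper weighting. Now apply Proposition 7(a) to $G[X]$, using whichever of $\pi$ and $1+\pi$ gives $\chi(\sigma(u))\ne\chi(\sigma(u'))$. The resulting weighting of $G$ is proper, a contradiction.

### Step 2. There is no vertex of degree one.

Suppose that $v$ has degree one, and let $e=vz$ be its edge. Let $f=zu$ be another edge at $z$. The graph $G'=G-v$ is connected and has odd order. We apply Lemma 6 with $P=x_z-x_v$. In both cases below, $v$ is isolated in $H$, so $Q$ does not involve $x_v$.

*Case A: some maximum cut $\pi$ of $G'$ leaves $f$ uncut.*

Take $H=G-e$, $R=\{e\}$ and $w_0(e)=b_e$. Replace $\pi$ by $1+\pi$ if necessary to balance $G'$, and choose $\pi(v)$ to balance $\{v\}$. By equation (3),
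$$\langle Q(x_z+x_v),\,Q(x_z-x_v)\rangle=\|x_zQ\|^2-\|x_vQ\|^2=\|\partial_zQ\|^2.$$
This is positive, because the nonzero polynomial $Q$ is divisible by $x_z-x_u$.

Lemma 6 gives a weighting that distinguishes the ends of every edge of $H$. It also distinguishes $z$ and $v$, since $P$ does not vanish at the height vector. This is a contradiction.

*Case B: every maximum cut of $G'$ cuts $f$.*

Let $\pi$ be a maximum cut of $G'$, of size $k$. Every cut of $G'$ contains at most $k-1$ edges other than $f$. Thus $\pi$ is also a maximum cut of $G'-f$.

Take $H=G-\{e,f\}$, $R=\{f\}$ and $w_0(f)=b_f$, and initially put $w_0(e)=b_e$. Let $C$ be the component of $G'-f$ containing $u$. Either $C$ contains all vertices of $G'$, or $f$ is a bridge of $G$ with side $C$. In both cases $C$ has odd order, using Step 1 in the second.

Replace $\pi$ by $1+\pi$ on all of $G'$ if necessary to balance $C$. If $z\notin C$, change $w_0(e)$ to $a_e$ if necessary to balance the component containing $z$. Finally, choose $\pi(v)$ to balance $\{v\}$. All components of $H$ are now balanced, and $\pi$ still cuts $f$.

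The polynomial $x_vQ$ is orthogonal to both $x_zQ$ and $x_uQ$, since these do not involve $x_v$. Also, $Q$ is homogeneous in the variables on each side of the cut separately. As $z$ and $u$ lie on different sides, $x_zQ$ and $x_uQ$ have no monomial in common. Therefore
$$\langle Q(x_z+x_u),\,Q(x_z-x_v)\rangle=\|x_zQ\|^2>0.$$

Lemma 6 gives a weighting that distinguishes the ends of every edge of $H$. It distinguishes the ends of $f$ by parity, and the ends of $e$ because $P$ does not vanish at the height vector. This is again a contradiction.

### Step 3. No triangle contains two vertices of degree two.

Suppose that $uu't$ is a triangle in which $u$ and $u'$ have degree two. Choose $w(tu)$ and $w(tu')$ with
$$p(u)+w(tu)\ne p(u')+w(tu').$$
Then $\sigma(u)\ne\sigma(u')$ for every choice of $w(uu')$.

The graph $G-\{u,u'\}$ is connected, and it is not $K_2$ by Step 2. By minimality it has a proper weighting. The conditions $\sigma(u)\ne\sigma(t)$ and $\sigma(u')\ne\sigma(t)$ exclude at most two of the three values of $w(uu')$. A remaining value gives a proper weighting of $G$, a contradiction.

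### Step 4. The extremal argument.

Choose a vertex $z$ and the vertex set $D$ of an odd-order component of $G-z$, with $|D|$ as small as possible over all such pairs. Such pairs exist because $|V|-1$ is odd. By Step 2, $|D|\ge3$. Put
$$\beta=\max_{u\in D}M(u).$$
Among the vertices of $D$ attaining this maximum, let $v$ be one farthest from $z$.

Let $C_0,C_1,\dots,C_r$ be the vertex sets of the components of $G-v$, where $z\in C_0$ and possibly $r=0$. Since $G-D$ is connected, $V\setminus D\subseteq C_0$. Hence $C_i\subseteq D\setminus\{v\}$ for $i\ge1$. This has three consequences.

- For $i\ge1$, the order $|C_i|$ is even, by the minimality of $|D|$. By Steps 2 and 3, $|C_i|\ne2$. So $G[C_i]$ is nice.
- For $i\ge1$, every $u\in C_i$ is farther from $z$ than $v$ is. So $M(u)<\beta$.
- The order $|C_0|=|V|-1-\sum_{i\ge1}|C_i|$ is odd. By Step 2, it is at least $3$.

Give every edge $e$ at $v$ the weight $c_e$, so that $h(\sigma(v))=\beta$. Weight each $G[C_i]$ with $i\ge1$ properly, using the minimality of $G$. Weight $G[C_0]$ using Proposition 7(b).

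Every $u\in D\setminus\{v\}$ now satisfies $h(\sigma(u))<\beta$. Indeed, if $u\in C_0$, then $h(\sigma(u))<M(u)\le\beta$. Otherwise $h(\sigma(u))\le M(u)<\beta$.

All neighbours of $v$ lie in $D\cup\{z\}$. So the only edge whose ends can have equal sums is $vz$. Since $G$ is a counterexample, this edge exists and its ends do have equal sums. In particular,
$$h(\sigma(z))=\beta.$$

Keep the weights of all edges not contained in $D$, and reweight $G[D]$ using Proposition 7(b). This is possible because $G[D]$ is connected and has odd order at least $3$. We check the three kinds of edges.

- Edges inside $D$ have ends with different sums, by the proposition.
- Sums outside $D$ have not changed, so edges of $G-D$ still have ends with different sums.
- Every other edge has the form $zu$ with $u\in D$, and
$$h(\sigma(u))<M(u)\le\beta=h(\sigma(z)).$$

The new weighting is proper. This contradiction proves Theorem 3, and with it Theorems 1 and 2. ∎
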